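\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage{esint}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ah}{a_{\mathrm{hom}}}
\newcommand{\uh}{u_{\mathrm{hom}}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\step}[1]{\smallskip\noindent\textit{Step} #1.}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Second-order correctors from first-order correctors]{Higher-Order Error
Estimates in Stochastic Homogenization: A Short Proof via First-Order Correctors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the estimates of Bella, Fehrman, Fischer, and Otto on
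second-order correctors and on the homogenization error in weak norms, for linear
elliptic equations whose random coefficients satisfy a coarsened logarithmic
Sobolev inequality. Up to a divergence, the homogenization commutator of the
second-order corrector is an explicit quadratic expression in first-order
correctors. Given the first-order theory, this reduces the problem to energy
estimates and Plancherel's theorem. The second-order corrector is never
differentiated with respect to the coefficient field, and neither Meyers nor
Calder\'on--Zygmund estimates are needed. In the critical case the weak-norm
estimate improves by the square root of a logarithm.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the equation
\begin{align*}
-\nabla\cdot(a\nabla u)=f\qquad\text{in }\R^d,\quad d\geq3,
\end{align*}
for a random coefficient field $a$ with correlation length $\varepsilon$. The
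solution of the effective equation $-\nabla\cdot(\ah\nabla\uh)=f$ approximates
$u$ in $L^2$ to order $\varepsilon$, and in general no better. Bella, Fehrman,
Fischer, and Otto \cite{BFFO} showed that the error is of higher order in a weak
norm. For symmetric coefficients with short-range correlations and smooth $f$
supported in the unit ball $B_1$, they proved
\begin{align*}
\|u-\uh\|_{H^{-1}(B_1)}\leq
\begin{cases}
\cC(a)\,\varepsilon^{3/2}&\text{for }d=3,\\
\cC(a)\,\varepsilon^2|\log\varepsilon|&\text{for }d=4,\\
\cC(a)\,\varepsilon^2&\text{for }d\geq5,
\end{cases}
\end{align*}
where $\cC(a)$ has stretched exponential moments.

Our aim is a short proof of this result in the generality of \cite{BFFO}. This
includes nonsymmetric measurable coefficients, long-range correlations, and the
$H^1$ estimate for the second-order two-scale expansion. The argument also
replaces $|\log\varepsilon|$ by $\sqrt{|\log\varepsilon|}$ in the above bound.

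The heart of the matter is a growth estimate for the second-order corrector
$\psi$. In \cite{BFFO}, $\psi$ and its flux potential are differentiated with
respect to $a$. The derivatives are represented through ten auxiliary problems,
which are controlled by weighted Meyers estimates. The required moments of
$\nabla\psi$ come from a large-scale Calder\'on--Zygmund theory and an iteration
in the exponent. We replace all of this by one identity, of the form
\begin{align*}
-\nabla\cdot(\ah\nabla\psi)=\nabla\cdot(X-\nabla\cdot Y).
\end{align*}
The field $X$ is built from first-order correctors only. The field $Y$ contains
$\nabla\psi$, but it stands under two derivatives and can be absorbed on large
scales. The linear terms of $X$ produce the rates above. Its quadratic terms are
of lower order, so that a crude estimate of their fluctuations suffices. The only
quantitative result that we quote is the estimate of Gloria, Neukamm, and Otto
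\cite{GNO} on the \emph{first-order} corrector (Theorem~\ref{First} below), which
is also an input of \cite{BFFO}.

Let us place the argument among earlier work. Higher-order correctors for random
coefficients were studied by Gu \cite{Gu}. After \cite{BFFO}, their estimates
were revisited for Gaussian ensembles by Duerinckx and Otto \cite{DO} and by
Clozeau, Josien, Otto, and Xu \cite{CJOX}, who use annealed
Calder\'on--Zygmund estimates (see also \cite{JO}). The square root of the
logarithm appears in the corrector bounds of \cite{DO}. Lu, Otto, and Wang
\cite{LOW} and Clozeau and Wang \cite{CW} work with massive approximations and
semigroups at second order. To our knowledge, the reduction to first-order
quantities given here is new.

Its ingredients are not. The homogenization commutator $(a-\ah)\nabla u$ goes back
to \cite{AS,AKM} and is the central object of \cite{DGO}. Its representation as a
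divergence by means of adjoint correctors may be found in \cite{GO15} and
\cite[Section~2.1]{JO}, and our identity is this formula for an equation with a
right-hand side. Its expectation is the known formula for the second-order
effective tensor in terms of first-order correctors \cite{BFFO,DO}. In the
periodic case, first-order correctors are likewise known to suffice for
second-order $L^2$ approximations; see \cite{Pas} and the references there.
Combining a massive term with a functional inequality follows \cite{NS,GO11}.
Lemma~\ref{Multiscale} is a multiscale Poincar\'e inequality, as in \cite{AKM} and
\cite[Lemma~12]{BFFO}. Finally, our absorption argument is in the spirit of the
large-scale Lipschitz estimates of \cite{AL,AS,GNO}.

\section{Basic Concepts: Correctors of First and Second Order}\label{Basic}

Coefficient fields are measurable and satisfy $|a(x)v|\leq|v|$ and
$v\cdot a(x)v\geq\lambda|v|^2$ for a fixed $\lambda\in(0,1]$. Their law is
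stationary and ergodic. We sum over repeated indices, and we write
\begin{align*}
\|F\|_r:=\Big(\fint_{B_r}|F|^2\Big)^{1/2},\qquad
\osc_r w:=\Big\|w-\fint_{B_r}w\Big\|_r .
\end{align*}
If $F$ is stationary with finite second moment, the Lax--Milgram lemma in
probability space provides a solution of $-\nabla\cdot(a\nabla w)=\nabla\cdot F$
whose gradient is stationary and centered, with
$\E[|\nabla w|^2]\leq\lambda^{-2}\E[|F|^2]$. It is unique up to an additive
constant, and it is almost surely \emph{sublinear}: $R^{-1}\osc_Rw\to0$ as
$R\to\infty$. The same holds with $-\Delta$ on the left-hand side; see
\cite[Chapter~7]{JKO} and \cite{GNO}. All correctors are understood in this sense.

The \emph{first-order corrector} $\phi_i$, the effective coefficient $\ah$, and
the skew-symmetric matrix field $\sigma_i=(\sigma_{ijk})_{jk}$ satisfy
\begin{align}\label{Phi}
q_i:=a(e_i+\nabla\phi_i)-\ah e_i,\qquad \nabla\cdot q_i=0,\qquad\E[q_i]=0,
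\qquad\partial_k\sigma_{ijk}=q_{ij},
\end{align}
with the gauge $-\Delta\sigma_{ijk}=\partial_jq_{ik}-\partial_kq_{ij}$. The
matrix $\ah$ is bounded and elliptic. We denote by $\phi^*,\sigma^*,q^*$ the same
objects for the transposed field $a^*$, whose effective coefficient is $\ah^*$.
Under the assumptions below, $\phi,\sigma,\phi^*,\sigma^*$ are themselves
stationary, and we normalize them to have expectation zero.

The \emph{second-order corrector} $\psi_{ij}$ is defined by
\begin{align}\label{Psi}
Q_{ij}:=a\nabla\psi_{ij}+(\phi_ia-\sigma_i)e_j,\qquad\nabla\cdot Q_{ij}=0.
\end{align}
We write $Q_{ijk}:=e_k\cdot Q_{ij}$ and $b_{ijk}:=\E[Q_{ijk}]$. The skew-symmetric
potential $\Psi_{ij}=(\Psi_{ijkl})_{kl}$ is defined by the first of the equations
\begin{align}\label{Potential}
-\Delta\Psi_{ijkl}=\partial_kQ_{ijl}-\partial_lQ_{ijk},\qquad
\partial_l\Psi_{ijkl}=Q_{ijk}-b_{ijk}.
\end{align}
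The second one follows because the difference of its two sides is harmonic,
stationary, and centered.

\section{Main Results}

We work under the assumption of \cite{BFFO}, which originates in \cite{GNO}.

\begin{definition}\label{DefLSI}
An ensemble satisfies a coarsened logarithmic Sobolev inequality (LSI) with
exponent $\beta\in[0,1)$ and correlation length $\varepsilon$ if there is a
partition $\{D\}$ of $\R^d$ with
\begin{align*}
\Big(\frac{\operatorname{dist}(D,0)}{\varepsilon}+1\Big)^\beta
\leq\frac{\operatorname{diam}D}{\varepsilon}
\leq C(d)\Big(\frac{\operatorname{dist}(D,0)}{\varepsilon}+1\Big)^\beta
\end{align*}
such that all random variables $\xi=\xi(a)$ obey
\begin{align}\label{LSI}
\E[\xi^2\log\xi^2]-\E[\xi^2]\log\E[\xi^2]
\leq\E\Big[\Big\|\frac{\partial\xi}{\partial a}\Big\|_{CC}^2\Big],\qquad
\Big\|\frac{\partial\xi}{\partial a}\Big\|_{CC}^2
:=\sum_D\Big(\int_D\Big|\frac{\partial\xi}{\partial a}\Big|\Big)^2.
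\end{align}
\end{definition}

From now on, $d\geq3$ and the ensemble is stationary, bounded and elliptic as in
Section~\ref{Basic}, and satisfies the LSI with $\beta\in[0,1-2/d)$. Ergodicity is
then automatic.\footnote{For a smooth cylinder function of $a$, the average over
all shifts in $B_R$ has a derivative with $CC$-norm of order
$R^{-d(1-\beta)/2}$. Its variance thus tends to zero by Lemma~\ref{Moments}, and
such functions are dense in $L^2$.} We set
\begin{align*}
\kappa:=\frac{d(1-\beta)}{2}>1,\qquad
\mu(r):=\begin{cases}
r^{2-\kappa}&\text{for }\kappa<2,\\
\sqrt{\log(r+1)}&\text{for }\kappa=2,\\
1&\text{for }\kappa>2.
\end{cases}
\end{align*}
Constants $C$, and those implicit in $\lesssim$, depend only on $d$, $\lambda$,
and $\beta$. By a \emph{random constant} we mean a random variable $\cC(a)\geq0$
with $\E[\exp(\cC(a)^{1/C})]\leq C$. After division of $\cC(a)$ by a deterministic
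constant, the right-hand side may be taken to be $2$.

The first theorem contains Theorems~2 and~3 of \cite{BFFO}.

\begin{theorem}\label{Error}
Let the correlation length be $\varepsilon\leq\frac12$, and normalize $\psi$ by
$\fint_{B_1}\psi=0$. Then $a^1_{\mathrm{hom},ijk}:=\varepsilon^{-1}b_{ijk}$
satisfies $|\ah^1|\leq C$, and there is a random constant $\cC(a)$ with the
following property. For any $f\in L^2(\R^d)$ supported in $B_1$, let $u$, $\uh$,
and $\uh^1$ be the decaying solutions of
\begin{align*}
-\nabla\cdot(a\nabla u)=f=-\nabla\cdot(\ah\nabla\uh),\qquad
-\nabla\cdot(\ah\nabla\uh^1)=a^1_{\mathrm{hom},ijk}\partial_i\partial_j\partial_k\uh,
\end{align*}
and set $U:=\uh+\varepsilon\uh^1$ and
$N:=\|\nabla^3\uh\|_{L^\infty}+\|\nabla^2\uh^1\|_{L^\infty}$. Then
\begin{align*}
\|u-U\|_{H^{-1}(B_1)}
+\big\|\nabla u-\nabla\big(U+\phi_i\partial_iU
+\psi_{ij}\partial_i\partial_j\uh\big)\big\|_{L^2(\R^d)}
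\leq\cC(a)\,N\,\varepsilon^2\mu(1/\varepsilon).
\end{align*}
If $a$ is almost surely symmetric, then $\uh^1=0$.
\end{theorem}

The rate is thus $\varepsilon^\kappa$, $\varepsilon^2\sqrt{|\log\varepsilon|}$, or
$\varepsilon^2$ according as $\kappa<2$, $\kappa=2$, or $\kappa>2$. It stems from
the next result, which is Theorem~4 of \cite{BFFO}.

\begin{theorem}\label{Corrector}
Let $\varepsilon=1$. For each $r\geq1$ there is a random constant $\cC_r(a)$, with
moment bounds independent of $r$, such that
\begin{align*}
\osc_r\psi+\osc_r\Psi\leq\cC_r(a)\,\mu(r).
\end{align*}
\end{theorem}

In \cite{BFFO}, $Q_{ijk}$ is symmetrized in the equation for $\Psi$. We prove the
bound for the solution of each of the equations $-\Delta w=\partial_lQ_{ijk}$, so
that both conventions are covered. The proofs also apply to systems, with changes
in notation only. The exception is the last assertion of Theorem~\ref{Error},
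which we claim only for scalar equations.

\section{Strategy of the Proof}

Except in Section~\ref{SecError}, we take $\varepsilon=1$. Sums over $s$ and $R$
run through the dyadic numbers $1,2,4,\ldots$ We fix
$\delta:=\frac14\min\{\kappa-1,1\}$ and note that
\begin{align}\label{Mu}
\mu(st)\lesssim s^{1-\delta}\mu(t)\qquad\text{for }s,t\geq1.
\end{align}
For deterministic $K$ we write
\begin{align*}
\xi=\cO(K)\qquad\text{if}\qquad\E[|\xi|^p]^{1/p}\leq Cp^CK\quad\text{for all }p\geq2.
\end{align*}
Expanding the exponential shows that this holds exactly when $|\xi|/K$ is a random
constant. Such bounds can be multiplied by H\"older's inequality, and summed or
integrated by Minkowski's inequality. We do so without further comment.

We take the following result from the first-order theory. It is used in the same
form in \cite[Section~6]{BFFO}.

\begin{theorem}[{\cite[Theorems 2 and 3]{GNO}}]\label{First}
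The corrector $(\phi,\sigma)$ can be chosen stationary and centered, and then
$\|(\phi,\sigma)\|_1=\cO(1)$. For all $r\geq1$ and all deterministic vector fields
$g$ supported in $B_r$ with $|g|\leq r^{-d}$, one has
$\int g\cdot\nabla(\phi,\sigma)=\cO(r^{-\kappa})$.
\end{theorem}

The theorem applies to $a^*$ as well, and we record two consequences. First, by
Caccioppoli's inequality and stationarity, the field
$\Phi:=(1,\phi,\sigma,\phi^*,\sigma^*,\nabla\phi,\nabla\phi^*)$ satisfies
$\|\Phi\|_{L^2(B_2(x))}=\cO(1)$ for every $x$. Bounding a supremum by a sum of
$p$-th powers over a lattice, with $p\geq2d/\delta$, we get
\begin{align}\label{M}
\cM:=1+\sup_{x\in\R^d}(1+|x|)^{-\delta}\|\Phi\|_{L^2(B_2(x))}=\cO(1).
\end{align}
Second, fix an even $\rho\in C_c^\infty(B_1)$ with $\int\rho=1$, and let
$\rho_t:=t^{-d}\rho(\cdot/t)$. The derivative
$\frac{d}{dt}\int\rho_t\phi=\int\rho_t\,\frac xt\cdot\nabla\phi$ is
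$\cO(t^{-\kappa})$, and $\int\rho_t\phi\to0$ as $t\to\infty$ by the ergodic
theorem. The same is true for $\sigma$. Since $\kappa>1$, integration in $t$ gives
\begin{align}\label{Linear}
\int\rho_s\,(\phi,\sigma)=\cO(s^{1-\kappa})\qquad\text{for all }s\geq1.
\end{align}

The LSI enters only through its standard consequence for moments.

\begin{lemma}[cf.\ \cite{AidaStroock}]\label{Moments}
For bounded differentiable $\xi$ and $p\geq2$,
\begin{align*}
\E\big[|\xi-\E[\xi]|^p\big]^{1/p}
\leq\sqrt p\;\E\Big[\Big\|\frac{\partial\xi}{\partial a}\Big\|_{CC}^p\Big]^{1/p}.
\end{align*}
\end{lemma}

The proof of Theorem~\ref{Corrector} starts from the following identity.

\begin{lemma}\label{Identity}
Almost surely, in the sense of distributions,
\begin{align}\label{Commutator}
Q_{ijk}-e_k\cdot\ah\nabla\psi_{ij}=X_{ijk}-\nabla\cdot Y_{ijk},
\end{align}
where
\begin{align*}
X_{ijk}&:=a_{\mathrm{hom},kj}\,\phi_i-\sigma_{ikj}+\phi_iq^*_{kj}-\phi_k^*q_{ij},\\
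Y_{ijk}&:=\phi_k^*\,a(\nabla\psi_{ij}+\phi_ie_j)+\sigma_k^*\nabla\psi_{ij}.
\end{align*}
In particular, $b_{ijk}=\E[X_{ijk}]=\E[\phi_iq_{kj}^*-\phi_k^*q_{ij}]$.
\end{lemma}

The averages of the linear terms of $X$ are controlled by \eqref{Linear}. For the
quadratic terms, any decay faster than $r^{-1}$ is enough. This is the only
sensitivity estimate in the paper.

\begin{proposition}\label{Quadratic}
For all $r\geq1$ and all $i,j,k$,
\begin{align*}
\int\rho_r\big(\phi_iq_{kj}^*-\E[\phi_iq^*_{kj}]\big)=\cO(r^{-1-\delta}).
\end{align*}
\end{proposition}

It remains to solve a constant-coefficient equation. We measure its right-hand
side in the normalized $H^{-1}$ norm
\begin{align*}
\|F\|_{-1,r}:=\sup\Big\{\fint_{B_r}F\cdot v\;:\;v\in C_c^\infty(B_r),\
\|\nabla v\|_r\leq1\Big\}.
\end{align*}
By the Riesz representation theorem, $\|F\|_{-1,r}$ is the least value of
$\|Z\|_r$ among all $Z$ with $F=\nabla\cdot Z$ in $B_r$. Since $X$ and $Y$ are a
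priori only locally integrable, we smooth them by $SF:=\rho*\rho*F$. From
$\|v-Sv\|_{L^2}\lesssim\|\nabla v\|_{L^2}$ we see that
\begin{align}\label{Smoothing}
\|F-SF\|_{-1,r}\lesssim\|F\|_{4r}\qquad\text{for }r\geq1.
\end{align}

\begin{lemma}\label{Multiscale}
Let $F$ be a stationary, locally integrable field with
$\int\rho_sF=\cO(s^{1-\kappa}+s^{-1-\delta})$ for all $s\geq1$. Then
$\|SF\|_{-1,r}=\cO(\mu(r))$ for all $r\geq1$.
\end{lemma}

By \eqref{Linear} and Proposition~\ref{Quadratic}, applied to both $a$ and $a^*$,
the lemma applies to $X-b$ and to $\phi$. Using \eqref{Smoothing} for the latter,
we obtain
\begin{align}\label{Negative}
\|S(X-b)\|_{-1,r}=\cO(\mu(r)),\qquad\|\phi\|_{-1,r}=\cO(\mu(r)).
\end{align}
The last ingredient is deterministic.

\begin{lemma}\label{Constant}
Let $A$ be $\ah$ or the identity. Let $w\in H^1_{loc}(\R^d)$ be sublinear and
solve $-\nabla\cdot(A\nabla w)=\nabla\cdot F$ with $F\in L^2_{loc}$. Then, for
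dyadic $r$,
\begin{align*}
\osc_rw\lesssim\sum_{R\geq r}\frac rR\,\|F\|_{-1,R}.
\end{align*}
\end{lemma}

In Section~\ref{SecCorrector} we apply this lemma twice to \eqref{Commutator}.
The first application yields the moments of $\nabla\psi$, and the second the
growth of $\psi$.

\section{Representation of the commutator and of the two-scale error}

For a skew-symmetric matrix field $\tau$ and a function $v$, both in $H^1_{loc}$,
we have
\begin{align}\label{Skew}
\nabla\cdot(v\,\nabla\cdot\tau)=(\nabla\cdot\tau)\cdot\nabla v
=-\nabla\cdot(\tau\nabla v),\qquad\text{where }(\nabla\cdot\tau)_k=\partial_l\tau_{kl}.
\end{align}

\begin{proof}[Proof of Lemma~\ref{Identity}]
We drop the indices $ij$ from $\psi$ and $Q$. Using $\nabla\cdot Q=0$ and then
$a^*(e_k+\nabla\phi_k^*)=\ah^*e_k+q_k^*$, we find
\begin{align*}
Q_k+\nabla\cdot(\phi_k^*Q)&=(e_k+\nabla\phi_k^*)\cdot Q\\
&=(\ah^*e_k+q_k^*)\cdot(\nabla\psi+\phi_ie_j)-\sigma_{ikj}
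-\nabla\phi_k^*\cdot\sigma_ie_j.
\end{align*}
By \eqref{Skew}, $q_k^*\cdot\nabla\psi=-\nabla\cdot(\sigma_k^*\nabla\psi)$. Since
$\nabla\cdot(\sigma_ie_j)=-q_{ij}$, we also have
$\nabla\phi_k^*\cdot\sigma_ie_j=\nabla\cdot(\phi_k^*\sigma_ie_j)+\phi_k^*q_{ij}$.
Inserting both relations and using $Q+\sigma_ie_j=a(\nabla\psi+\phi_ie_j)$ gives
\eqref{Commutator}. The formula for $b$ follows by testing \eqref{Commutator} with
$\rho$ and taking expectations, because $\E[\nabla\psi]=0$ and $\E[Y]$ is
constant.
\end{proof}

We also recall the classical two-scale identities. For $w\in W^{2,\infty}_{loc}$,
equations \eqref{Phi} and \eqref{Skew} give
\begin{align}\label{TwoScale1}
\nabla\cdot a\nabla(w+\phi_i\partial_iw)
=\nabla\cdot\big(\ah\nabla w+(\phi_ia-\sigma_i)\nabla\partial_iw\big).
\end{align}
If $w\in W^{3,\infty}_{loc}$, adding $\psi_{ij}\partial_i\partial_jw$ on the left
turns the last flux into
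$Q_{ij}\partial_i\partial_jw+\psi_{ij}a\nabla\partial_i\partial_jw$. Hence, by
\eqref{Potential} and \eqref{Skew},
\begin{align}\label{TwoScale2}
\begin{aligned}
&\nabla\cdot a\nabla(w+\phi_i\partial_iw+\psi_{ij}\partial_i\partial_jw)\\
&\qquad=\nabla\cdot(\ah\nabla w)+b_{ijk}\partial_i\partial_j\partial_kw
+\nabla\cdot\big((\psi_{ij}a-\Psi_{ij})\nabla\partial_i\partial_jw\big).
\end{aligned}
\end{align}

\section{Proof of Theorem~\ref{Error}: From corrector bounds to error
estimates}\label{SecError}

\begin{proof}[Proof of Theorem~\ref{Error}]
\step{1} Rescaling.
The field $a(\varepsilon\,\cdot)$ has correlation length $1$. Passing from it to
$a$ multiplies $\phi$, $\sigma$, and $b$ by $\varepsilon$, and $\psi$ and $\Psi$
by $\varepsilon^2$. The formula for $b$ in Lemma~\ref{Identity} thus gives
$|\ah^1|\leq C$. If $a=a^*$, it shows that $b_{ijk}=-b_{kji}$, so that $\uh^1=0$.

Let $\nu:=\varepsilon^2\mu(1/\varepsilon)\gtrsim\varepsilon^2$, and normalize
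$\Psi$ by $\fint_{B_1}\Psi=0$. Theorem~\ref{Corrector} and \eqref{Mu} give
$\osc_s(\psi,\Psi)=\cO(s\nu)$. Comparing the averages on consecutive dyadic balls,
we get $\|(\psi,\Psi)\|_R\lesssim\sum_{s\leq R}\osc_s(\psi,\Psi)=\cO(R\nu)$.
Together with Theorem~\ref{First} and \eqref{Negative}, this yields
\begin{align*}
\mathcal Z:=\|\phi\|_{H^{-1}(B_1)}
+\sum_RR^{-1-d/2}\|(\psi,\Psi,\varepsilon\phi,\varepsilon\sigma)\|_R=\cO(\nu).
\end{align*}
Note that $\mathcal Z$ does not depend on $f$.

\step{2} Decay of the effective solutions.
We may assume $N<\infty$. Since $|\nabla f|\lesssim N$ and $f$ is supported in
$B_1$, we have $|f|\lesssim N$. The functions $\uh$ and $\uh^1$ are convolutions
of $f$ with kernels that are smooth off the origin and homogeneous of degrees
$2-d$ and $1-d$. Therefore
\begin{align}\label{Decay}
\begin{aligned}
|\nabla^m\uh(x)|&\lesssim N(1+|x|)^{2-d-m}&&\text{for }0\leq m\leq3,\\
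|\nabla^m\uh^1(x)|&\lesssim N(1+|x|)^{1-d-m}&&\text{for }0\leq m\leq2.
\end{aligned}
\end{align}
Indeed, for $|x|\geq2$ this follows from the kernels. For $|x|<2$ it follows from
the definition of $N$, by integrating inwards from $\partial B_2$.

\step{3} Energy estimate.
Let $z:=u-U-\phi_i\partial_iU-\psi_{ij}\partial_i\partial_j\uh$. Adding
\eqref{TwoScale2} for $\uh$ and \eqref{TwoScale1} for $\varepsilon\uh^1$, we get
\begin{align*}
-\nabla\cdot(a\nabla z)=\nabla\cdot\big((\psi_{ij}a-\Psi_{ij})
\nabla\partial_i\partial_j\uh
+\varepsilon(\phi_ia-\sigma_i)\nabla\partial_i\uh^1\big).
\end{align*}
By \eqref{Decay}, the vector field on the right has $L^2$ norm
$\lesssim N\mathcal Z$. Moreover, $\nabla z\in L^2(\R^d)$ by \eqref{Decay},
because $\mathcal Z$ and $\int(1+|x|)^{2-2d}|\nabla(\phi,\psi)|^2$ are almost
surely finite. The averages of $z$ over large dyadic annuli tend to zero by
\eqref{Decay} and sublinearity. The energy estimate and Sobolev's inequality
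therefore give
\begin{align*}
\|z\|_{L^2(B_1)}\lesssim\|\nabla z\|_{L^2(\R^d)}\lesssim N\mathcal Z.
\end{align*}
Finally,
\begin{align*}
u-U=\big(z+\varepsilon\phi_i\partial_i\uh^1+\psi_{ij}\partial_i\partial_j\uh\big)
+\phi_i\partial_i\uh.
\end{align*}
The bracket is $\lesssim N\mathcal Z$ in $L^2(B_1)$. The last term is
$\lesssim\|\phi\|_{H^{-1}(B_1)}\|\nabla\uh\|_{W^{1,\infty}}\lesssim N\mathcal Z$ in
$H^{-1}(B_1)$. The theorem follows with $\cC(a):=C\mathcal Z/\nu$.
\end{proof}

\section{Proof of Proposition~\ref{Quadratic}: Fluctuations of the quadratic
terms}

\begin{proof}[Proof of Proposition~\ref{Quadratic}]
Fix $r$ and $i,j,k$. We approximate $\xi:=\int\rho_r\phi_iq^*_{kj}$ by a random
variable $\xi^r$ whose derivative can be bounded by an energy estimate.

\step{1} The massive equation.
Let $\omega(x):=r^{-d}e^{-\lambda|x|/r}$ and
\begin{align*}
\|F\|_{L^2_\omega}^2:=\int\omega|F|^2,\qquad
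\|w\|_{H^1_\omega}^2:=r^{-2}\|w\|_{L^2_\omega}^2+\|\nabla w\|_{L^2_\omega}^2.
\end{align*}
Since $|\nabla\omega|\leq\lambda r^{-1}\omega$, the bilinear form
$\int r^{-2}\omega vw+\nabla(\omega v)\cdot a\nabla w$ is bounded on $H^1_\omega$
and coercive with constant $\lambda/2$. For \emph{every} coefficient field, the
equation $r^{-2}w-\nabla\cdot(a\nabla w)=h+\nabla\cdot F$ with
$h,F\in L^2_\omega$ thus has a unique solution in $H^1_\omega$, and
\begin{align}\label{Energy}
\|w\|_{H^1_\omega}\lesssim r\|h\|_{L^2_\omega}+\|F\|_{L^2_\omega}.
\end{align}
Define $\phi^r,\phi^{*r}\in H^1_\omega$ by
\begin{align*}
r^{-2}\phi^r-\nabla\cdot a(e_i+\nabla\phi^r)=0,\qquad
r^{-2}\phi^{*r}-\nabla\cdot a^*(e_k+\nabla\phi^{*r})=0,
\end{align*}
and set
\begin{align*}
q^{*r}:=e_j\cdot\big(a^*(e_k+\nabla\phi^{*r})-\ah^*e_k\big),\qquad
\xi^r:=\int\rho_r\,\phi^rq^{*r}.
\end{align*}
By \eqref{Energy} and a Neumann series, $\xi^r$ is a bounded, Fr\'echet
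differentiable function of $a\in L^\infty$.

\step{2} The approximation error.
The difference $\phi_i-\phi^r$ solves the massive equation with right-hand side
$r^{-2}\phi_i$. With $s:=\sqrt r$ we write
\begin{align*}
\phi_i=\rho_s*\phi_i+\nabla\cdot Z,\qquad
Z(x):=\int\!\!\int_0^1\rho_s(y)\,y\,\phi_i(x-ty)\,dt\,dy.
\end{align*}
A shift by at most $r$ changes $\omega$ by a bounded factor, so
$\|Z\|_{L^2_\omega}\lesssim s\|\phi\|_{L^2_\omega}=\cO(s)$. By \eqref{Energy} and
\eqref{Linear},
\begin{align*}
\|\phi_i-\phi^r\|_{H^1_\omega}=\cO(r^{-1}s^{1-\kappa}+r^{-2}s)=\cO(r^{-1-\delta}).
\end{align*}
The same holds for the adjoint corrector. Consequently,
\begin{align*}
T&:=\|\phi_i-\phi^r\|_{H^1_\omega}+\|\phi^*_k-\phi^{*r}\|_{H^1_\omega}
+\cM r^{-1-\delta}=\cO(r^{-1-\delta}),\\
W&:=\|\phi\|_{L^2_\omega}+\|\sigma^*\|_{L^2_\omega}+rT=\cO(1).
\end{align*}
Note that $\|\phi^r\|_{L^2_\omega}\leq W$ and
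$\|q^*_{kj}-q^{*r}\|_{L^2_\omega}\leq T$, and that
$|\rho_r|+r|\nabla\rho_r|\lesssim\omega$. We claim that for all $v\in H^1_\omega$
and $F\in L^2_\omega$,
\begin{align}\label{Bilinear}
\Big|\int\rho_r\phi^rF\Big|\lesssim W\|F\|_{L^2_\omega},\qquad
\Big|\int\rho_rv\,q_{kj}^*\Big|+\Big|\int\rho_rv\,q^{*r}\Big|
\lesssim W\|v\|_{H^1_\omega}.
\end{align}
The first bound is the Cauchy--Schwarz inequality. For the second, we integrate by
parts using $q^*_{kj}=\partial_l\sigma^*_{kjl}$. Replacing $q^*_{kj}$ by $q^{*r}$
then costs $T\|v\|_{L^2_\omega}\leq rT\|v\|_{H^1_\omega}$. It follows that
\begin{align}\label{Approx}
|\xi-\xi^r|=\Big|\int\rho_r(\phi_i-\phi^r)q_{kj}^*
+\int\rho_r\phi^r(q^*_{kj}-q^{*r})\Big|\lesssim WT.
\end{align}

\step{3} The derivative.
By duality, $\|\partial\xi^r/\partial a\|_{CC}$ is the supremum of the derivatives
$\dot\xi^r$ in all directions $\dot a$ with $\sum_D\sup_D|\dot a|^2\leq1$. Fix such
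a direction. A cell $D$ at distance $t$ from the origin is covered by
$C(1+t)^{\beta d}$ unit balls with centers in $B_{C(1+t)}$. By \eqref{M} and
$\kappa\geq1+2\delta$,
\begin{align*}
\|\dot a(e_i+\nabla\phi_i)\|_{L^2_\omega}^2
&\leq\sup_D\int_D\omega|e_i+\nabla\phi_i|^2\\
&\lesssim\cM^2\sup_{t\geq0}r^{-d}e^{-\lambda t/r}(1+t)^{\beta d+2\delta}
\lesssim\cM^2r^{-2\kappa+2\delta}\leq T^2.
\end{align*}
As $|\dot a|\leq1$, we also get
$\|\dot a(e_i+\nabla\phi^r)\|_{L^2_\omega}\lesssim T$. The derivative $\dot\phi^r$
solves
\begin{align*}
r^{-2}\dot\phi^r-\nabla\cdot(a\nabla\dot\phi^r)
=\nabla\cdot\big(\dot a(e_i+\nabla\phi^r)\big),
\end{align*}
so $\|\dot\phi^r\|_{H^1_\omega}\lesssim T$ by \eqref{Energy}. The same argument for
$a^*$ shows that
$\dot q^{*r}=e_j\cdot(\dot a^*(e_k+\nabla\phi^{*r})+a^*\nabla\dot\phi^{*r})$
satisfies $\|\dot q^{*r}\|_{L^2_\omega}\lesssim T$. By \eqref{Bilinear},
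\begin{align*}
|\dot\xi^r|=\Big|\int\rho_r\dot\phi^rq^{*r}+\int\rho_r\phi^r\dot q^{*r}\Big|
\lesssim WT,
\end{align*}
uniformly in $\dot a$. Since $WT=\cO(r^{-1-\delta})$, Lemma~\ref{Moments} gives
$\xi^r-\E[\xi^r]=\cO(r^{-1-\delta})$. By \eqref{Approx}, the same holds for
$\xi-\E[\xi]$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Moments}]
Let $\zeta:=|\xi-\E[\xi]|$ and
$K_p:=\E[\|\partial\xi/\partial a\|_{CC}^p]^{2/p}$, which increases with $p$.
Applying \eqref{LSI} to $1+t\xi$ and letting $t\to0$ gives
$\E[\zeta^2]\leq\frac12K_2$. For $p>2$, applying \eqref{LSI} to $\zeta^{p/2}$ and
using H\"older's inequality gives
\begin{align*}
\frac{d}{dp}\E[\zeta^p]^{2/p}
=\frac{2}{p^2}\E[\zeta^p]^{2/p-1}
\big(\E[\zeta^p\log\zeta^p]-\E[\zeta^p]\log\E[\zeta^p]\big)\leq\tfrac12K_p.
\end{align*}
Integration in $p$ concludes the proof.
\end{proof}

\section{Proof of Lemma~\ref{Multiscale} and Lemma~\ref{Constant}: Estimates in
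the negative norm}

\begin{proof}[Proof of Lemma~\ref{Multiscale}]
We may assume that $r$ is dyadic. Telescoping $\rho_s*\rho_s$ gives, for
$v\in C_c^\infty(B_r)$,
\begin{align*}
\int(SF)\,v=\int(\rho_r*F)(\rho_r*v)
+\sum_{s<r}\int\big((\rho_s+\rho_{2s})*F\big)\big((\rho_s-\rho_{2s})*v\big).
\end{align*}
All integrands are supported in $B_{2r}$. Since $\rho$ is even,
$|\hat\rho(sk)-\hat\rho(2sk)|\lesssim\min\{s^2|k|^2,1\}$. The Poincar\'e
inequality and Plancherel's theorem thus yield
\begin{align*}
r^{-2}\|\rho_r*v\|_{L^2}^2+\sum_ss^{-2}\|(\rho_s-\rho_{2s})*v\|_{L^2}^2
\lesssim\|\nabla v\|_{L^2}^2.
\end{align*}
By the Cauchy--Schwarz inequality and stationarity,
\begin{align*}
\|SF\|_{-1,r}^2\lesssim\sum_{s\leq r}s^2\|\rho_s*F\|_{2r}^2
=\cO\Big(\sum_{s\leq r}\big(s^{4-2\kappa}+s^{-2\delta}\big)\Big)=\cO(\mu(r)^2).
&\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Constant}]
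Let $G$ be the fundamental solution of $-\nabla\cdot A\nabla$, which is
homogeneous of degree $2-d$. Choose $\chi\in C_c^\infty(B_2)$ with $\chi=1$ on
$B_1$, and set $G_R:=\chi(\cdot/R)G$. Then
$-\nabla\cdot(A\nabla G_R)=\delta_0-\eta_R$, where $\delta_0$ is the Dirac mass
and $\eta_R=R^{-d}\eta(\cdot/R)$ for some $\eta\in C_c^\infty(B_2)$. Hence, for
every $R$,
\begin{align}\label{Split}
w=G_R*\nabla\cdot F+\eta_R*w.
\end{align}
We estimate the two terms for $R=r$.

Write $F=\nabla\cdot Z$ in $B_{8r}$ with $\|Z\|_{8r}=\|F\|_{-1,8r}$, and extend
$Z$ by zero. In $B_r$, the first term equals $\partial_m\partial_nG_r*Z_{mn}$. The
Fourier transform $-k_mk_n(1-\hat\eta(rk))/(k\cdot Ak)$ of this kernel is bounded
uniformly in $r$. Therefore $\|G_r*\nabla\cdot F\|_r\lesssim\|F\|_{-1,8r}$.

For the second term, \eqref{Split} gives
$\nabla(\eta_R-\eta_{2R})*w=\nabla(G_{2R}-G_R)*\nabla\cdot F$. The kernel
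$\nabla^2(G_{2R}-G_R)$ is smooth and supported in $B_{4R}$, and its gradient is
$\lesssim R^{-d-1}$. Using it as a test function, we get for $R\geq r$
\begin{align*}
\sup_{B_r}|\nabla(\eta_R-\eta_{2R})*w|\lesssim R^{-1}\|F\|_{-1,8R}.
\end{align*}
By sublinearity, $\sup_{B_r}|\nabla\eta_R*w|\lesssim R^{-1}\osc_{4R}w\to0$ as
$R\to\infty$. Summing over $R\geq r$, we conclude that
$\osc_r(\eta_r*w)\lesssim\sum_{R\geq r}\frac rR\|F\|_{-1,8R}$.
\end{proof}

\section{Proof of Theorem~\ref{Corrector}: Growth of the second-order
corrector}\label{SecCorrector}

\begin{proof}[Proof of Theorem~\ref{Corrector}]
It suffices to consider dyadic $r$. We fix $i,j$ and drop these indices from
$\psi$, $Q$, $b$, $X$, and $Y$.

\step{1} The equation for $\psi$.
The centered commutator $\Xi:=Q-b-\ah\nabla\psi$ satisfies
\begin{align*}
-\nabla\cdot(\ah\nabla\psi)=\nabla\cdot\Xi,\qquad|\Xi|\lesssim|\nabla\psi|+|\Phi|.
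\end{align*}
By Lemma~\ref{Identity}, $\Xi=S(X-b)-\nabla\cdot SY+(\Xi-S\Xi)$. Together with
\eqref{Smoothing}, this gives
\begin{align}\label{Xi}
\|\Xi\|_{-1,R}\lesssim\|S(X-b)\|_{-1,R}+\|SY\|_R+\|(\nabla\psi,\Phi)\|_{4R}.
\end{align}
The definition of $Y$ shows that
\begin{align}\label{SY}
|SY(x)|\lesssim\|\Phi\|_{L^2(B_2(x))}\|(\nabla\psi,\Phi)\|_{L^2(B_2(x))}.
\end{align}

\step{2} Moments of $\nabla\psi$.
Let $\Lambda_r:=\sup_{R\geq r}R^{-\delta}\|\nabla\psi\|_R$, the supremum being
over dyadic $R$. This is almost surely finite, because
$\E[\sum_RR^{-2\delta}\|\nabla\psi\|_R^2]<\infty$. By \eqref{M}, we have
$\|\Phi\|_s\lesssim\cM s^\delta$. Thus \eqref{Xi} and \eqref{SY} give, for dyadic
$s\geq r$,
\begin{align*}
\|\Xi\|_{-1,s}\lesssim\|S(X-b)\|_{-1,s}+\cM s^{2\delta}(\Lambda_r+\cM).
\end{align*}
On the other hand, Caccioppoli's inequality for \eqref{Psi} and
Lemma~\ref{Constant} yield
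\begin{align*}
\|\nabla\psi\|_R\lesssim R^{-1}\osc_{2R}\psi+\|\Phi\|_{2R}
\lesssim\sum_{s\geq R}s^{-1}\|\Xi\|_{-1,s}+\cM R^\delta.
\end{align*}
Since $2\delta\leq\frac12$, the last two estimates combine to
\begin{align*}
\Lambda_r\leq C_0\big(\cM r^{-1/2}\Lambda_r+\mathcal N\big),\qquad
\mathcal N:=\cM^2+\sum_ss^{-1}\|S(X-b)\|_{-1,s},
\end{align*}
with a deterministic $C_0\geq1$, almost surely for all dyadic $r$. By \eqref{M},
\eqref{Negative}, and \eqref{Mu}, we have $\mathcal N=\cO(1)$. Now let $r$ be the
least dyadic number with $r\geq(2C_0\cM)^2$. The first term on the right can be
absorbed, and we obtain
\begin{align*}
\|\nabla\psi\|_1\leq r^{d/2+\delta}\Lambda_r\lesssim\cM^{d+1}\mathcal N=\cO(1).
\end{align*}

\step{3} Conclusion.
By Step~2, stationarity, and \eqref{SY}, the last two terms in \eqref{Xi} are
$\cO(1)$ uniformly in $R$. Hence $\|\Xi\|_{-1,R}=\cO(\mu(R))$ by \eqref{Negative}.
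Lemma~\ref{Constant} and \eqref{Mu} give, for every deterministic dyadic $r$,
\begin{align*}
\osc_r\psi=\cO\Big(\sum_{R\geq r}\frac rR\,\mu(R)\Big)=\cO(\mu(r)).
\end{align*}
It follows that
\begin{align*}
\|Q-b\|_{-1,R}\lesssim\|\Xi\|_{-1,R}+\osc_R\psi=\cO(\mu(R)).
\end{align*}
Applying Lemma~\ref{Constant} to $-\Delta w=\partial_l(Q_k-b_k)$, we find in the
same way that $\osc_rw=\cO(\mu(r))$. The components of $\Psi$ are linear
combinations of these functions $w$, which completes the proof.
\end{proof}

\end{document}
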